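\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{\bf\Large Optimal bounds on hitting probabilities for non-linear systems of stochastic fractional heat equations: the Dini threshold}
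\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of $d$ stochastic fractional heat equations of order $\alpha\in\,]1,2]$ on the line, with a uniformly elliptic noise coefficient that is only assumed to have a modulus of continuity $\omega$. Let $Q=2(\alpha+1)/(\alpha-1)$. For smooth coefficients, Dalang and Pu bounded hitting probabilities from below by $(d-Q)$-dimensional capacity. We prove that this bound holds for all coefficients with modulus $\omega$ if and only if $d<Q$ or $\omega$ satisfies the Dini condition. The upper bound by $(d-Q)$-dimensional Hausdorff measure holds if and only if $d\le Q$ or $\omega$ satisfies the Dini condition. In the remaining cases, we construct well-posed systems that miss a set of positive capacity, or hit a set of Hausdorff measure zero. With an arbitrarily small loss in the dimension, both bounds hold for every $\omega$.
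\end{abstract}

\noindent{\it Abbreviated title: Hitting probabilities and the Dini condition}

\section{Introduction}

Let $1<\alpha\le2$ and $D^\alpha=-(-\partial_x^2)^{\alpha/2}$. This paper concerns the system
\begin{equation}\label{spde}
\partial_tu(t,x)=D^\alpha u(t,x)+\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),\qquad u(0,\cdot)=0,
\end{equation}
on $S=[0,T]\times\R$. Here $u$ takes values in $\R^d$, $\dot W$ is a $d$-dimensional space-time white noise, $\sigma:\R^d\to\R^{d\times d}$ and $b:\R^d\to\R^d$. Let $G$ be the Green kernel of $\partial_t-D^\alpha$. A \emph{solution} is a continuous adapted random field, on any filtered probability space carrying an $(\F_t)$-white noise, such that $\sup_S\E|u|<\infty$ and
\[
u(t,x)=\int_0^t\!\int_\R G(t-r,x-v)\big[\sigma(u(r,v))W(dr,dv)+b(u(r,v))\,dv\,dr\big].
\]
Our estimates apply to every solution, so uniqueness is not needed. Set
\[
H=\frac{\alpha-1}2,\qquad Q=\frac{\alpha+1}H,\qquad \Delta((t,x),(s,y))=|t-s|^{H/\alpha}+|x-y|^H .
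\]
A ball of radius $\rho$ for the metric $\Delta$ has area $c\rho^Q$, and $Q\ge6$.

Fix compact intervals $I\subset\,]0,T]$ and $J\subset\R$ of positive length. For $\alpha=2$ and additive noise on a bounded interval, Dalang, Khoshnevisan and E.~Nualart \cite{DKN07} bounded the probability that $u(I\times J)$ meets a set $A$ by the capacity and the Hausdorff measure of $A$, both of index $d-6$. For smooth, uniformly elliptic $\sigma$, they obtained such bounds with a loss $\eta>0$ in each index \cite{DKN09}. Dalang and Pu \cite[Theorem 1.5]{DP} removed the loss from the lower bound and treated all $\alpha$. They proved that, for compact $A\subseteq[-M,M]^d$,
\begin{equation}\label{dp}
c\,\Cp_{d-Q}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le C\,\Hm_{d-Q-\eta}(A).
\end{equation}
Dalang, D.~Nualart and Pu \cite{DNP} removed $\eta$ from the upper bound when $\alpha=2$, $b=0$, and the components of $u$ are independent copies of a scalar solution whose coefficient has three bounded derivatives. For the related question of polarity of points in the critical dimension, see \cite{MT,DMX,LX}.

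The proofs in \cite{DKN09,DP,DNP} use Malliavin calculus and need derivatives of $\sigma$. Our aim is to find exactly how much regularity the bounds without $\eta$ require.

By a \emph{modulus} we mean a bounded, continuous, non-decreasing function $\omega$ on $[0,\infty[$ such that $\omega(0)=0$ and $\omega(r)/r$ is non-increasing. Thus $\omega(\lambda r)\le(1+\lambda)\omega(r)$. We say that $\omega$ is \emph{Dini} if
\[
\D(\omega):=1+\sup\omega+\int_0^1\omega(r)\frac{dr}r<\infty .
\]
Put $a=\sigma\sigma^T$ and consider the following hypotheses.
\begin{enumerate}
\item[\textbf{H1}] The functions $\sigma$ and $b$ are Borel and, for some $\Lambda\ge1$ and all $z$, $\Lambda^{-1}\Id\le a(z)\le\Lambda\Id$ and $|b(z)|\le\Lambda(1+|z|)$.
\item[\textbf{H2}] For a modulus $\omega$ and all $z,z'$, $\|a(z)-a(z')\|\le\omega(|z-z'|)$.
\end{enumerate}
The hypotheses \textbf{P1'} and \textbf{P2} of \cite{DP} imply these, with $\omega(r)=C\min(1,r)$. We write $g_\Gamma$ for the centered Gaussian density with covariance $\Gamma$, and $g_s=g_{s\Id}$.

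\begin{theorem}\label{t:dens}
Assume \textbf{H1} and \textbf{H2} with $\omega$ Dini. Let $p_1,\dots,p_n$ be distinct points of $]0,T]\times\R$ and $F=(u(p_1),\dots,u(p_n))$. Let $\Sigma$ be the covariance matrix of this vector in the case $\sigma\equiv\Id$, $b\equiv0$. Then $F$ has a density $p_F$, and
\[
C^{-1}g_{\Sigma/C}\le p_F\le C\,g_{C\Sigma}\qquad\text{a.e.},
\]
where $C$ depends only on $n,d,\alpha,T,\Lambda$ and $\D(\omega)$. In particular, for $n=2$, $p_1,p_2\in I\times J$ and $\Delta=\Delta(p_1,p_2)$,
\begin{equation}\label{twopt}
c\,\Delta^{-d}e^{-C(|z_1|^2+|z_1-z_2|^2/\Delta^2)}\le p_F(z_1,z_2)\le C\,\Delta^{-d}e^{-c(|z_1|^2+|z_1-z_2|^2/\Delta^2)}\qquad\text{a.e.}
\end{equation}
\end{theorem}

The upper bound in \eqref{twopt} extends \cite[Theorem 1.1(b)]{DP}. For smooth coefficients, Gaussian lower bounds on the one-point density of a scalar equation are proved in \cite{KH,NQ}. For the existence of densities with rough coefficients, see \cite{Ro}.

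We recall the notation of potential theory. Let $\K_\beta(r)$ equal $r^{-\beta}$, $\log(e\vee r^{-1})$ or $1$ according as $\beta>0$, $\beta=0$ or $\beta<0$. The energy of a measure is $I_\beta(\mu)=\iint\K_\beta(|z-z'|)\mu(dz)\mu(dz')$, and $1/\Cp_\beta(A)$ is the infimum of $I_\beta$ over probability measures on $A$. The $\beta$-dimensional Hausdorff measure is $\Hm_\beta$, with $\Hm_\beta\equiv\infty$ for $\beta<0$.

\begin{theorem}\label{t:dini}
Assume \textbf{H1} and \textbf{H2} with $\omega$ Dini, and fix $M>0$. Let $(E,Q_E)$ be one of
\[
(I\times J,\ Q),\qquad \big(\{t\}\times J,\ \tfrac2{\alpha-1}\big),\qquad \big(I\times\{x\},\ \tfrac{2\alpha}{\alpha-1}\big)\qquad(t\in I,\ x\in J).
\]
There are $c,C>0$ such that for all compact $A\subseteq[-M,M]^d$,
\begin{equation}\label{sharp}
c\,\Cp_{d-Q_E}(A)\le\P\{u(E)\cap A\ne\emptyset\}\le C\,\Hm_{d-Q_E}(A).
\end{equation}
\end{theorem}

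Without the Dini condition, the bounds with a loss remain true.

\begin{theorem}\label{t:cont}
Assume \textbf{H1} and \textbf{H2} with any modulus, and fix $M,\eta>0$. There are $c,C>0$ such that for all compact $A\subseteq[-M,M]^d$,
\[
c\,\Cp_{d-Q+\eta}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le C\,\Hm_{d-Q-\eta}(A).
\]
\end{theorem}

The loss cannot then be removed, even if one only asks which sets are polar.

\begin{theorem}\label{t:counter}
Let $\omega$ be a modulus that is not Dini. Each of the following occurs for some $\sigma$ satisfying \textbf{H1} and \textbf{H2}, with $b=0$, for which \eqref{spde} has a pathwise unique strong solution.
\begin{enumerate}
\item[(a)] If $d\ge Q$: there is a compact set $A$ with $\Cp_{d-Q}(A)>0$ and $\P\{u(I\times J)\cap A\ne\emptyset\}=0$.
\item[(b)] If $d>Q$: there is a compact set $A$ with $\Hm_{d-Q}(A)=0$ and $\P\{u(I\times J)\cap A\ne\emptyset\}>0$.
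\item[(c)] If $d\ge2$: for every $p\in I\times J$, the law of $u(p)$ is not bounded above by a multiple of Lebesgue measure on any neighborhood of $0$. For another $\sigma$, it is not bounded below by a positive multiple.
\end{enumerate}
\end{theorem}

The upper bound in \eqref{sharp} is trivial for $d\le Q_E$. For $d<Q$ and small $\eta$ we have $\Cp_{d-Q+\eta}=\Cp_{d-Q}$. Theorems \ref{t:dini}--\ref{t:counter} therefore give our main result.

\begin{corollary}\label{main}
Fix $d\ge1$ and a modulus $\omega$, and let $E=I\times J$. The lower bound in \eqref{sharp} holds for all systems satisfying \textbf{H1} and \textbf{H2} if and only if $d<Q$ or $\omega$ is Dini. The upper bound holds for all such systems if and only if $d\le Q$ or $\omega$ is Dini.
\end{corollary}

\begin{remark}
For $E=\{t\}\times J$ and $E=I\times\{x\}$, we only prove that the Dini condition is sufficient. The same is true of Theorem \ref{t:dens} when $d=1$.
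\end{remark}

In Section \ref{s:upper}, we freeze the coefficient at the target, as in Levi's parametrix method, and use exponential weights in the spirit of Davies \cite{Da}. Comparison with Gaussian fields at finitely many points also appears in Han's work \cite{Han} on weak uniqueness. In Section \ref{s:lower}, we steer the solution with the drift of a Gaussian bridge; for diffusions, such arguments go back to \cite{Sh,DH}. Section \ref{s:hit} proves Theorems \ref{t:dini} and \ref{t:cont}. For the latter, density bounds are false in general, and we apply the second moment method to truncated Girsanov densities, as is done for multiplicative chaos \cite{Be}.

Section \ref{s:counter} proves Theorem \ref{t:counter}. Our coefficients have the radial form introduced by Gilbarg and Serrin \cite{GS} for elliptic operators; see \cite{Kr} for parabolic counterexamples. Since $u(\cdot,x)$ is not a diffusion, there is no radial equation to solve. The main step is Proposition \ref{p:hump}, which shows that a perturbation at very small scales multiplies the density at the origin by a prescribed constant.

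\section{Notation and preliminary estimates}

Points of $S$ are written $p=(t,x)$, $q=(s,y)$ and $\xi=(r,v)$. Integrals over $[0,r]\times\R$ and $]r,T]\times\R$ are written $\int_{\le r}$ and $\int_{>r}$, and $A:B=\mathrm{tr}(AB)$. Let $k_p(\xi)=1_{\{r<t\}}G(t-r,x-v)$. By \cite[Lemma 4.1]{ChD} and scaling, for $j=0,1,2$,
\begin{equation}\label{G}
|\partial_x^jG(t,x)|\le Ct\,(t^{1/\alpha}+|x|)^{-1-\alpha-j},\qquad|\partial_tG(t,x)|\le C(t^{1/\alpha}+|x|)^{-1-\alpha}.
\end{equation}
The semigroup property, \cite[Proposition 4.4]{ChD} and \eqref{G} give, respectively,
\begin{equation}\label{k}
\tau_r(p):=\int_{>r}k_p^2=c_\alpha(t-r)^{2H/\alpha},\quad\|k_p-k_q\|_2\le C\Delta(p,q),\quad k_p(\xi)^2\le C\Delta(\xi,p)^{2-Q}.
\end{equation}
Let $m_\omega(t)=\int_\R[\Delta^{-Q/2}+\Delta^{-Q}\omega(\Delta)]\,dx$, where $\Delta=\Delta((t,x),0)$. Balls have area $c\rho^Q$ and $HQ/2>1$, so
\begin{equation}\label{m}
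\int_0^Tm_\omega(t)\,dt\le C\D(\omega).
\end{equation}

Fix distinct points $p_i=(t_i,x_i)$, $i\le n$, with $t_i>0$, and let $t_*=\max t_i$. For $r<t_*$, put
\[
\rho(\xi)=\min\{\Delta(\xi,p_i):t_i>r\},
\]
and let $i(\xi)$ be the first index attaining the minimum. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:kernel}
Let $\psi=\sum c_ik_{p_i}$.
\begin{enumerate}
\item[(a)] $\psi(\xi)^2\le C\rho(\xi)^{-Q}\int_{>r}\psi^2$. Hence $\|\psi\|_1\le Cn\|\psi\|_2$.
\item[(b)] If $\delta\le(t_1-r)^{H/\alpha}$ and $\delta\le\Delta(p_1,p_i)$ for $i\ge2$, then $\int_{>r}\psi^2\ge c(\alpha)\,c_1^2\delta^2$. In particular, $\Sigma$ is invertible.
\item[(c)] For $p,q\in I\times J$, $\|c_1k_q+c_2(k_p-k_q)\|_2^2\asymp c_1^2+c_2^2\Delta(p,q)^2$.
\end{enumerate}
\end{lemma}

\subsection{The frozen coefficient}

We assume \textbf{H1} from now on. Until the end of Section \ref{ss:dens}, constants $C$ depend only on $n,d,\alpha,T,\Lambda$, unless stated otherwise. Fix $\ep\in\,]0,1]$ and $z=(z_1,\dots,z_n)\in\R^{nd}$. Let $\kk(\xi)$ be the $nd\times d$ matrix with blocks $k_{p_i}(\xi)\Id$, and define
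\[
\bar a(\xi)=a(z_{i(\xi)}),\qquad\Sigma_r=\ep\Id+\int_{>r}\kk\kk^T,\qquad\Gamma_r=\ep\Id+\int_{>r}\kk\bar a\kk^T,\qquad\bar\rho=\rho+\sqrt\ep .
\]
Then $\Sigma_0=\Sigma+\ep\Id$. By \textbf{H1} and \eqref{k},
\begin{equation}\label{Gam}
\Lambda^{-1}\Sigma_r\le\Gamma_r\le\Lambda\Sigma_r,\qquad|z'_{i(\xi)}|\le C\bar\rho(\xi)\,|\Gamma_r^{-1/2}z'|\quad(z'\in\R^{nd}).
\end{equation}
The matrix $\kk(\xi)^T\Sigma_r^{-1}\kk(\xi)$ equals $w(\xi)\Id$ for a scalar $w(\xi)$. Lemma \ref{l:kernel}(a) and \eqref{k} give $w\le C\rho^{-Q}\min(1,\rho^2/\ep)$. Since $\omega(\bar\rho)\le(1+\sqrt\ep/\rho)\omega(\rho)$, it follows that
\begin{equation}\label{w}
\int_\R\big[\sqrt w+w\,\omega(\bar\rho)\big]dv\le Cm(r),\qquad m(r):=\sum_{i:\,t_i>r}m_\omega(t_i-r).
\end{equation}
In particular $\int\sqrt w\,d\xi\le C$. Differentiating $\log\det\Sigma_r$, we also find
\begin{equation}\label{wlog}
\int_{\le r}w=\frac1d\log\frac{\det\Sigma_0}{\det\Sigma_r}\le n\log(C/\ep).
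\end{equation}

For $\phi\in L^2(S;\R^d)$, let $c_r=\int_{>r}\kk\bar a\phi$ and $\hat\phi(\xi)=\phi(\xi)-\kk(\xi)^T\Gamma_r^{-1}c_r$. We only use functions $\phi$ that vanish after time $t_*$. Then
\begin{equation}\label{iso}
|\Gamma_r^{-1/2}c_r|^2+\int_{>r}\hat\phi\cdot\bar a\hat\phi=\int_{>r}\phi\cdot\bar a\phi,
\end{equation}
because both sides have the same derivative in $r$ and vanish at $t_*$.

\subsection{Linear functionals of the forcing}

Write $dX=\sigma(u)dW+b(u)d\xi$. For $\phi$ as above and scalar $\psi\in L^1\cap L^2(S)$, set
\[
N_r(\phi)=\int_{\le r}\phi\cdot\sigma(u)dW,\qquad X_r(\psi)=\int_{\le r}\psi\,dX,\qquad F_r=\int_{\le r}\kk\,dX .
\]
Thus $u(\xi)=X_r(k_\xi)$ and $F_{t_*}=F$. Let $\|\psi\|_*=\|\psi\|_1+\|\psi\|_2$; when $b=0$, let $\|\psi\|_*=\|\psi\|_2$. By Lemma \ref{l:kernel}(a), $\|k_p-k_q\|_*\le C\Delta(p,q)$.

\begin{lemma}\label{l:dom}
For each $r$ and $\psi$, there is a non-random probability measure $\nu$ on the unit ball of $L^2(S;\R^d)$ such that a.s.
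\[
|X_r(\psi)|\le C\|\psi\|_*\Big(1+\int|N_r(\phi)|\,\nu(d\phi)\Big).
\]
In particular, every moment of $u(p)$ is bounded over $p\in S$.
\end{lemma}

\begin{proof}
Let $(e_j)$ be the standard basis and $B(p)=1+\sum_j|N_t(k_pe_j)|$. Then $1+|u(p)|\le B(p)+\Lambda\int k_p(1+|u|)$. Iterate this inequality. The $j$-th iterated kernel is $(t-r)^{j-1}k_p/(j-1)!$, so the remainder tends to $0$ in $L^1(\P)$, and
\[
1+|u(p)|\le B(p)+\Lambda e^{\Lambda T}\int k_pB .
\]
Insert this into $|X_r(\psi)|\le\sum_j|N_r(\psi e_j)|+\Lambda\int_{\le r}|\psi|(1+|u|)$, and use $\|k_p\|_1+\|k_p\|_2\le C$. When $b=0$, the last integral is absent.
\end{proof}

\section{Gaussian-type upper bound on the joint densities}\label{s:upper}

To treat all moduli at once, we work under the condition
\begin{equation}\label{defect}
\|a(z)-a(z')\|\le\gamma+\omega(|z-z'|),\qquad\gamma\in[0,1],\quad\D=\D(\omega)<\infty .
\end{equation}
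If \textbf{H2} holds with any modulus, then \eqref{defect} holds for every $\gamma>0$, with the Dini modulus $C_\gamma\min(1,\cdot)$.

\begin{prop}\label{p:upper}
Assume \textbf{H1} and \eqref{defect}. For all $r\le t_*$, $z$ and $\psi$,
\begin{equation}\label{upper}
\E\big[e^{|X_r(\psi)|}g_{\Sigma_r}(F_r-z)\big]\le C\ep^{-C\gamma}(\det\Sigma_0)^{-1/2}e^{C\D^2}e^{C\|\psi\|_*^2}.
\end{equation}
\end{prop}

We will use two variants. First, $g_{\Sigma_r}$ may be replaced by $g_\Gamma$ for any $\Gamma\ge\Sigma_r$, since $g_\Gamma$ is a mixture of translates of $g_{\Sigma_r}$. Second, $e^{|X_r(\psi)|}$ and $e^{C\|\psi\|_*^2}$ may be replaced by $|X_r(\psi)|^j$ and $(C\sqrt j\|\psi\|_*)^j$. This follows by applying \eqref{upper} to $\sqrt j\,\psi/\|\psi\|_*$.

\begin{proof}
The process $\mathcal E_r^\phi=\exp(N_r(\phi)-\Lambda\int_{\le r}|\phi|^2)$ is a supermartingale. For $\lambda\ge1$, set
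\[
f(r,\lambda)=\sup\big\{\E[\mathcal E^\phi_r\,g_{\Sigma_r/\Lambda}(F_r-z)]:z\in\R^{nd},\ \|\phi\|_2^2\le\lambda\big\}\le C\ep^{-nd/2}.
\]
This function is lower semicontinuous in $r$, hence measurable.

\emph{Step 1: It\^o's formula.} Fix $z$ and $\phi$ with $\|\phi\|_2^2\le\lambda$, and put
\begin{equation}\label{V}
V_r=\mathcal E_r^\phi\,g_{\Gamma_r}(F_r+c_r-z),\qquad Y_r=\Gamma_r^{-1}(F_r+c_r-z),\qquad\vt(\xi)=\kk(\xi)^TY_r .
\end{equation}
Writing $a,\sigma,b$ for their values at $u(\xi)$, we have
\begin{align}
\frac{dV_r}{V_r}=\int_\R(\phi-\vt)\cdot\sigma W(dr,dv)+\int_\R\Big[&\tfrac12\phi\cdot a\phi-\Lambda|\phi|^2-\vt\cdot(a-\bar a)\phi-\vt\cdot b\nonumber\\
&+\tfrac12(a-\bar a):(\vt\vt^T-\kk^T\Gamma_r^{-1}\kk)\Big]dv\,dr.\label{ito}
\end{align}
Since $\|a-\bar a\|\le\Lambda$, the first three terms in the bracket add up to at most $\frac12\|a-\bar a\||\vt|^2$. So the drift of $V$ is at most
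\[
A_r=CV_r\int_\R\big[|\vt||b|+\|a-\bar a\|(|\vt|^2+w)\big]dv .
\]
Let $\zeta=|\Gamma_r^{1/2}Y_r|$ and $i=i(\xi)$. Then $|\vt|\le C\sqrt w\,\zeta$. By \eqref{Gam} and \eqref{iso},
\begin{equation}\label{dist}
|u(\xi)-z_i|\le|X_r(k_\xi-k_{p_i})|+C\bar\rho\,(\zeta+\|\phi\|_2).
\end{equation}
We absorb the factor $(1+\zeta)^3$ into the Gaussian density and obtain
\begin{equation}\label{A}
A_r\le C\,\mathcal E_r^\phi\,g_{2\Lambda\Sigma_r}(F_r+c_r-z)\int_\R\Big[\gamma w+\big(\sqrt w+w\,\omega(\bar\rho)\big)B(\xi)\Big]dv,
\end{equation}
where $B(\xi)=\sqrt\lambda+|X_r(k_\xi)|+|X_r(k_\xi-k_{p_i})|/\rho$.

\emph{Step 2: a closed inequality.} Let $\|\phi'\|_2\le1$ and $\phi_\pm=\phi\pm\phi'/\sqrt\lambda$. For every $r$, $\int_{\le r}|\phi_\pm|^2\le\int_{\le r}|\phi|^2+3$. Therefore
\[
|N_r(\phi')|\,\mathcal E_r^\phi\le e^{3\Lambda}\sqrt\lambda\,\big(\mathcal E_r^{\phi_+}+\mathcal E_r^{\phi_-}\big).
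\]
Together with Lemma \ref{l:dom}, \eqref{A} and \eqref{w}, this gives
\begin{equation}\label{EA}
\E A_r\le C\gamma f(r,\lambda)\int_\R w\,dv+C\sqrt\lambda\,m(r)f(r,\lambda+3).
\end{equation}
By localization and Fatou's lemma, $\E V_r\le V_0+\int_0^r\E A_{r'}dr'$. Also $V_0\le Cf_0$, where $f_0=(\det\Sigma_0)^{-1/2}$. In the definition of $f(r,\lambda)$ we may assume that $\phi$ vanishes after time $r$, so that $c_r=0$. Since $g_{\Sigma_r/\Lambda}\le Cg_{\Gamma_r}$, we can bound $f(r,\lambda)$ by $Cf_0$ plus a constant times the integral of the right-hand side of \eqref{EA}. By Gronwall's lemma, $\tilde f(r,\lambda)=f(r,\lambda)\exp(-C\gamma\int_{\le r}w)$ satisfies
\[
\tilde f(r,\lambda)\le Cf_0+C\sqrt\lambda\int_0^rm(r')\tilde f(r',\lambda+3)\,dr' .
\]

\emph{Step 3: iteration.} We iterate this inequality, using \eqref{m}. The remainder tends to $0$ because $\tilde f\le C\ep^{-nd/2}$. Hence
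\[
\tilde f(r,\lambda)\le Cf_0\sum_{j\ge0}\frac{(C\D)^j(\lambda+3j)^{j/2}}{j!}\le Cf_0\big(e^{C\D\sqrt\lambda}+e^{C\D^2}\big)\le Cf_0\,e^{C\D^2+C\lambda}.
\]
By \eqref{wlog}, this proves \eqref{upper} with $N_r(\phi)$ and $\|\phi\|_2$ in place of $|X_r(\psi)|$ and $\|\psi\|_*$. Lemma \ref{l:dom} and Jensen's inequality complete the proof.
\end{proof}

When $\phi=0$, the process $V$ is bounded and $A_r$ bounds the absolute value of its drift. If also $\gamma=0$, then \eqref{EA} shows that
\begin{equation}\label{almost}
\E\big|\E[g_\ep(F-z)\mid\F_r]-g_{\Gamma_r}(F_r-z)\big|\le Ce^{C\D^2}(\det\Sigma_0)^{-1/2}\int_r^{t_*}m(r')\,dr' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dens}: upper bound]
The $n$ blocks of $\Sigma^{-1/2}F$ are the vectors $X_{t_*}(\psi_j)$, where $(\psi_j)$ is an orthonormal basis of the span of the $k_{p_i}$. By Lemma \ref{l:kernel}(a), $\|\psi_j\|_*\le C$. So \eqref{upper} with $\gamma=0$ gives, for $\lambda\ge0$,
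\[
\E\big[e^{\lambda|\Sigma^{-1/2}F|}g_\ep(F-z)\big]\le Ce^{C\D^2+C\lambda^2}(\det\Sigma)^{-1/2}.
\]
Letting $\ep\to0$, we see that $F$ has a density, and that $e^{\lambda|\Sigma^{-1/2}z|}p_F(z)$ obeys the same bound a.e. Now optimize over rational $\lambda$.
\end{proof}

\section{Gaussian-type lower bound on the joint densities}\label{s:lower}

\subsection{A change of measure}

Take $\phi=0$ in \eqref{V}, and let $R=1+|\Sigma_0^{-1/2}z|$. Define
\begin{gather*}
Z_r=\exp\Big(-\int_{\le r}\sigma^{-1}\bar a\vt\cdot dW-\frac12\int_{\le r}|\sigma^{-1}\bar a\vt|^2\Big),\\
d\tilde W=dW+\sigma^{-1}\bar a\vt\,d\xi,\qquad d\tilde X=dX+\bar a\vt\,d\xi=\sigma\,d\tilde W+b\,d\xi .
\end{gather*}
The product rule gives $Y_r=Y_0+\int_{\le r}\Gamma^{-1}\kk\,d\tilde X$. From \eqref{ito},
\begin{equation}\label{logV}
\log\frac{V_r}{V_0}=-\int_{\le r}\vt\cdot d\tilde X+\frac12\int_{\le r}\big[\vt\cdot\bar a\vt-(a-\bar a):\kk^T\Gamma^{-1}\kk\big].
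\end{equation}
Consequently $Z_r=e^{\Theta_r}V_r/V_0$, where
\begin{equation}\label{Theta}
\Theta_r=\int_{\le r}\sigma^{-1}(a-\bar a)\vt\cdot d\tilde W+\int_{\le r}\Big[\vt\cdot b+\tfrac12\vt\cdot\bar aa^{-1}(\bar a-a)\vt+\tfrac12(a-\bar a):\kk^T\Gamma^{-1}\kk\Big].
\end{equation}
The next lemma does not use continuity of $a$.

\begin{lemma}\label{l:bridge}
Assume \textbf{H1}. Then $Z$ is a martingale, so $\tilde W$ is a white noise under $\tilde\P=Z_{t_*}\P$. Moreover, for every $r\le t_*$ and every Dini modulus $\omega$,
\begin{gather}
\tilde\E\sup_{r'\le r}|\Gamma_r^{1/2}Y_{r'}|^4\le CR^4,\label{Ybd}\\
\tilde\E\int_{\le t_*}\Big[|\vt||b|+\omega(|u(\xi)-z_{i(\xi)}|)(|\vt|^2+w)\Big]d\xi\le C\D(\omega)R^2.\label{cost}
\end{gather}
\end{lemma}

\begin{proof}
Let $T_j$ be the first time that $|F_r|\ge j$, or $t_*$ if there is none. Then $\int_{\le T_j}|\vt|^2$ is bounded, so $\tilde\P_j=Z_{T_j}\P$ is a probability measure whose density has all moments. We work under $\tilde\P_j$, and write $\|\cdot\|_{(4)}$ for the norm of $L^4(\tilde\P_j)$. Every quantity at time $r$ is tacitly multiplied by $1_{\{r\le T_j\}}$. By Lemma \ref{l:dom},
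\[
y(r)=1+\sup_{r'\le r,\,v\in\R}\|u(r',v)\|_{(4)}<\infty .
\]

Let $e$ be a unit vector and $\phi=\psi e1_{\le r}$, with $c$ and $\hat\phi$ as in \eqref{iso}. Integration by parts, with $c_r=0$, gives
\[
e\cdot X_r(\psi)=\int_{\le r}\phi\cdot d\tilde X+\int_0^r\dot c_{r'}\cdot Y_{r'}\,dr'=-c_0\cdot Y_0+\int_{\le r}\hat\phi\cdot d\tilde X .
\]
By \eqref{iso}, $|c_0\cdot Y_0|\le CR\|\psi\|_2$, $\|\hat\phi\|_2\le C\|\psi\|_2$ and $|\hat\phi|\le|\psi|+C\sqrt w\|\psi\|_2$. Burkholder's inequality yields
\[
\|X_r(\psi)\|_{(4)}\le CR\|\psi\|_2+C\int_{\le r}\big(|\psi|+\sqrt w\|\psi\|_2\big)y(r')\,d\xi' .
\]
Taking $\psi=k_\xi$ and applying Gronwall's lemma, we get $y\le CR$. Hence
\begin{equation}\label{Xbd}
\|X_r(\psi)\|_{(4)}\le CR(\|\psi\|_1+\|\psi\|_2).
\end{equation}

Write $Y=Y'+Y''$, where $Y''_r=\int_{\le r}\Gamma^{-1}\kk\sigma\,d\tilde W$. As $d\langle Y''\rangle_r\le\Lambda^2d(\Gamma_r^{-1})$, we have
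\[
\Big\|\sup_{r'\le r}|\Gamma_r^{1/2}Y''_{r'}|\Big\|_{(4)}\le C,\qquad\|\kk(\xi)^TY_r''\|_{(4)}\le C\sqrt w .
\]
Let $B=R+\int\sqrt w\,|b|$, so that $\|B\|_{(4)}\le CR$. Recall that $\Gamma_r$ decreases and that $\int_{>r}|\kk^Tz'|^2\le\Lambda|\Gamma_r^{1/2}z'|^2$ for all $z'$. Minkowski's inequality, applied to $Y'_r=Y_0+\int_{\le r}\Gamma^{-1}\kk b$, gives
\[
\sup_{r'\le r}|\Gamma_r^{1/2}Y'_{r'}|\le CB,\qquad\int|\kk^TY'|^2d\xi\le CB^2 .
\]
This proves \eqref{Ybd} under $\tilde\P_j$, and also $\|\vt(\xi)\|_{(4)}\le CR\sqrt w$.

We turn to \eqref{cost}. The term $|\vt||b|$ contributes at most $CR^2$. The part $\kk^TY'$ of $\vt$ contributes at most $CR^2\sup\omega$. By \eqref{dist}, \eqref{Ybd} and \eqref{Xbd}, $\|\omega(|u(\xi)-z_{i(\xi)}|)\|_{(4)}\le CR\,\omega(\bar\rho)$. So the terms $|\kk^TY''|^2$ and $w$ contribute at most $CR\int w\,\omega(\bar\rho)\le CR\,\D(\omega)$.

Finally, $\E[Z_{T_j}\log Z_{T_j}]\le CR^2\int w$ is bounded in $j$. Thus $(Z_{T_j})$ is uniformly integrable and $Z$ is a martingale. Since $\tilde\P=\tilde\P_j$ on $\F_{T_j}$, the estimates pass to $\tilde\P$ by monotone convergence.
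\end{proof}

\subsection{Proof of Theorem \ref{t:dens}: lower bound}\label{ss:dens}

By Jensen's inequality, \eqref{Theta} and \eqref{cost},
\[
\E g_\ep(F-z)=\tilde\E[V_{t_*}/Z_{t_*}]=V_0\,\tilde\E e^{-\Theta_{t_*}}\ge g_{\Gamma_0}(z)\,e^{-C\D(\omega)R^2}.
\]
Use \eqref{Gam} and let $\ep\to0$ at a Lebesgue point $z$ of $p_F$. This proves the lower bound. The bounds \eqref{twopt} follow from Lemma \ref{l:kernel}(c). \qed

\subsection{A substitute for the lower bound when $\omega$ is not Dini}

\begin{lemma}\label{l:good}
Assume \textbf{H1} and \textbf{H2} with any modulus, and fix $M,\gamma>0$. Let $n=1$, $p_1=p\in I\times J$, $z\in[-M,M]^d$ and $\bar\tau_r=\tau_r(p)+\ep$. There is $K$, independent of $p,z,\ep$, such that the events
\[
\Omega_r=\big\{|F_{r'}-z|\le K\bar\tau_{r'}^{1/2-\gamma}\ \text{and}\ Z_{r'}\le K\bar\tau_{r'}^{-d/2-\gamma}\ \text{for all }r'\le r\big\}
\]
satisfy $\E[Z_t1_{\Omega_t}]=\tilde\P(\Omega_t)\ge1/2$.
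\end{lemma}

\begin{proof}
Here $R\le C$, $V_0\ge c$, $V_r\le C\bar\tau_r^{-d/2}$ and $\int_{\le r}w=l_r:=\log(\bar\tau_0/\bar\tau_r)$. Apply \eqref{Ybd} on successive time intervals over which $\bar\tau$ is halved, and sum. This gives $\tilde\E\sup_r\bar\tau_r^{\gamma-1/2}|F_r-z|\le C$. So the first condition in $\Omega_t$ fails with probability at most $1/4$ if $K$ is large.

For $\gamma'\in\,]0,1]$, write $\|a-\bar a\|\le\gamma'+\omega'(|u-z|)$ with $\omega'$ Dini. Apply \eqref{cost} to $\omega'$, and use the exponential martingale inequality twice. We obtain $K_1\ge1$ such that, with $\tilde\P$-probability at least $3/4$, the integral in \eqref{cost} is at most $K_1$ and, for all $r$,
\[
\int_{\le r}\vt\cdot\sigma\,d\tilde W\le K_1+\frac1{4\Lambda}\int_{\le r}|\vt|^2,\qquad\int_{\le r}\sigma^{-1}(a-\bar a)\vt\cdot d\tilde W\le K_1+\int_{\le r}\|a-\bar a\||\vt|^2 .
\]
On this event, \eqref{logV} gives $\int_{\le r}|\vt|^2\le C(K_1+l_r)$. Then \eqref{Theta} gives $\Theta_r\le CK_1+C\gamma'l_r$, with $C$ independent of $\gamma'$. Choose $C\gamma'\le\gamma$ and recall that $Z_r=e^{\Theta_r}V_r/V_0$.
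\end{proof}

\section{Proof of Theorems \ref{t:dini} and \ref{t:cont}}\label{s:hit}

\subsection{Upper bounds}

Let $B(p,\delta)=\{q\in I\times J:\Delta(p,q)\le\delta\}$.

\begin{lemma}\label{l:ball}
Assume \textbf{H1} and \eqref{defect}. There is $C$, independent of $\gamma$ and $\omega$, with the following property. Let $p\in I\times J$, $z\in\R^d$, $0<\delta\le1$ and $\Upsilon=Ce^{C\D^2}\delta^{d-C\gamma}$. For all integers $l\ge0$,
\[
\P\Big\{\inf_{B(p,\delta)}|u-z|\le\delta\Big\}\le\P\{|u(p)-z|\le(l+1)\delta\}+\Upsilon e^{-l^2/C}.
\]
Moreover, the left-hand side is at most $2\Upsilon$.
\end{lemma}

\begin{proof}
Let $\nu_l$ be the restriction of $\P$ to $\{|u(p)-z|\le(l+2)\delta\}$. Cover the corresponding ball by balls of radius $\delta$, and apply Proposition \ref{p:upper} with $n=1$ and $\ep=\delta^2$. Then $\nu_l$ has mass at most $\Upsilon_l=(l+1)^d\Upsilon$, and
\[
\|u(q)-u(q')\|_{L^j(\nu_l)}\le C\Upsilon_l^{1/j}\sqrt j\,\Delta(q,q').
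\]
Let $O=\delta^{-1}\sup_{B(p,\delta)}|u-u(p)|$. We chain along $2^{-k}\delta$-nets of $B(p,\delta)$ with at most $C2^{kQ}$ points. For $j\ge2Q$, this gives
\[
\|O\|_{L^j(\nu_l)}\le C\Upsilon_l^{1/j}\sqrt j\sum_k2^{-k}2^{kQ/j}\le C\Upsilon_l^{1/j}\sqrt j .
\]
Hence $\nu_l\{O\ge l\}\le C\Upsilon_le^{-l^2/C}$. On the event in the statement, $|u(p)-z|\le(O+1)\delta$. Split this event according to whether $O<l$ or $l'\le O<l'+1$ with $l'\ge l$, sum, and enlarge $C$. For the last assertion, take $l=0$.
\end{proof}

The set $E$ is covered by $C\delta^{-Q_E}$ balls $B(p,\delta)$. So $u(E)$ meets a given ball of radius $\delta$ with probability at most $C\delta^{d-Q_E-C\gamma}$. Summing over a cover of $A$ gives both upper bounds. We take $\gamma=0$ for Theorem \ref{t:dini}, and $\gamma$ small for Theorem \ref{t:cont}. \qed

\subsection{Lower bounds}

Let $\mu$ be a probability measure on $A$. If a finite measure $\Pi$ on $(I\times J)^2$ satisfies $\Pi\{\Delta\le\rho\}\le C\rho^{Q'}$ for all $\rho$, then a dyadic decomposition gives
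\begin{equation}\label{riesz}
\int(\Delta+|z-z'|)^{-d}\,d\Pi\le C\K_{d-Q'}(|z-z'|),\qquad z,z'\in[-M,M]^d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dini}: lower bounds]
We use the second moment argument of \cite{DKN07}. Let $L_\ep=\int_E\int g_\ep(u(p)-z)\mu(dz)\,dp$, where $dp$ is Lebesgue measure on $E$. By Theorem \ref{t:dens}, $\E L_\ep\ge c_1>0$ and
\[
\E[g_\ep(u(p)-z)g_\ep(u(q)-z')]\le Cg_{C\Delta^2+2\ep}(z-z')\le C(\Delta+|z-z'|)^{-d}.
\]
By \eqref{riesz} and the Paley--Zygmund inequality, $\P\{L_\ep\ge c_1/2\}\ge c/I_{d-Q_E}(\mu)$. If $u(E)\cap A=\emptyset$, then $L_\ep\to0$. Let $\ep\to0$ and optimize over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}: lower bound]
We may assume $\eta<1$. Apply Lemma \ref{l:good} with $\gamma=\eta/(4d+6)$. For the target $(p,z)$, denote the events by $\Omega_r^{p,z}$, and the non-negative supermartingale $Z_r1_{\Omega_r}$ by $Z_r^{p,z}$. Taking jointly measurable versions, set
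\[
L_\ep=\int_{I\times J}\int Z_t^{p,z}\,\mu(dz)\,dp .
\]
Then $\E L_\ep\ge c$. Moreover, $L_\ep>0$ implies $\mathrm{dist}(u(I\times J),A)\le K\ep^{1/2-\gamma}$, a.s.

Let $p=(t,x)$ and $q=(s,y)$ with $s<t$. Put $r=s-(t-s)(\min I)/T\ge0$ and $\theta=(t-s)^{2H/\alpha}+\ep$. The numbers $\tau_s(p)+\ep$, $\tau_r(p)+\ep$ and $\tau_r(q)+\ep$ are all comparable to $\theta$. Conditioning on $\F_s$ and then on $\F_r$, we get
\[
\E[Z_t^{p,z}Z_s^{q,z'}]\le\E[Z_s^{p,z}Z_s^{q,z'}]\le C\theta^{-d/2-\gamma}\E[1_{\Omega_r^{p,z}}Z_s^{q,z'}]\le C\theta^{-d-2\gamma}\P(\Omega_r^{p,z}\cap\Omega_r^{q,z'}).
\]
We estimate this probability by Proposition \ref{p:upper} for the two points $p,q$, with $\ep'=\min(1,\theta^{1-2\gamma})$ in place of $\ep$. The additive constant in \eqref{defect} is chosen so small that the loss in \eqref{upper} is at most $\ep'^{-\gamma}$. Here $\Sigma_r\asymp\ep'\Id$, and $\det\Sigma_0\ge c(\Delta^2+\ep')^d$ by Lemma \ref{l:kernel}(c). On $\Omega_r^{p,z}\cap\Omega_r^{q,z'}$,
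\[
g_{\Sigma_r}(F_r-(z,z'))\ge c\,\ep'^{-d},\qquad\Delta+|z-z'|\le C(\Delta+\sqrt{\ep'})\big(1+|X_r(k_p-k_q)|/\Delta\big).
\]
So this event has probability at most $C\ep'^{d-\gamma}(\Delta+|z-z'|)^{-d}$, and
\[
\E[Z_t^{p,z}Z_s^{q,z'}]\le C\theta^{-(2d+3)\gamma}(\Delta+|z-z'|)^{-d}\le C|t-s|^{-\eta H/\alpha}(\Delta+|z-z'|)^{-d}.
\]
Apply \eqref{riesz} with $\Pi=|t-s|^{-\eta H/\alpha}dp\,dq$ and $Q'=Q-\eta$. We obtain $\E L_\ep^2\le CI_{d-Q+\eta}(\mu)$, so that $\P\{L_\ep>0\}\ge c/I_{d-Q+\eta}(\mu)$. Let $\ep\to0$ and optimize over $\mu$.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

In this section $\omega$ is not Dini and $b=0$. We enlarge $T$ so that $T>\max I$, and points $p$ have $t\ge\min I$. We write $u$ for a \emph{two-dimensional} solution, with $\sigma=a^{1/2}$, driven by $(W^1,W^2)$. We write $U$ for the $(d-2)$-dimensional solution with coefficient $\Id$ driven by the other noises. Then $u$ and $U$ are independent, and $\uu=(u,U)$ solves \eqref{spde} with a block-diagonal coefficient.

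\subsection{The coefficients}

For $0<s\le1$, let $\omega_0(s)=\min(\omega(s),1/\log(e/s))$, and extend $\omega_0$ by a constant to $s\ge1$. This is a modulus, and it is not Dini. Indeed, otherwise monotonicity would give $\omega_0(s)\log(1/s)\to0$, and hence $\omega_0=\omega$ near $0$.

Let $h(z)=\chi(|z|)zz^T$, where $\chi\ge0$ is smooth, non-zero and supported in $[1,2]$. It is normalized after \eqref{jint} below. Consider the matrices
\begin{equation}\label{ae}
a(z)=\Id+\int_0^1e(s)h(z/s)\frac{ds}s,\qquad|e|\le c_0\omega_0 .
\end{equation}
For given $z$, only $s\in[|z|/2,|z|]$ contributes. Therefore
\begin{equation}\label{amod}
\|a(z)-a(z')\|\le C\sup_s|e(s)|\min(1,|z-z'|/s)\le Cc_0\,\omega_0(|z-z'|).
\end{equation}
Fix $c_0$ so small that all these matrices satisfy \textbf{H2}, and \textbf{H1} with $\Lambda=2$. Let $\mathcal A$ be the class of those for which $e$ vanishes near $0$. Each $a\in\mathcal A$ is Lipschitz and equals $\Id$ near the origin.

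Let $a\in\mathcal A$, with solution $u$. Let $u'$ be any solution driven by the same noise, with a coefficient $a'$ of the form \eqref{ae}. The It\^o isometry and Gronwall's lemma give
\begin{equation}\label{stab}
\sup_S\E|u'-u|^2\le C_a\|a'-a\|_\infty^2 .
\end{equation}
The same bound follows for the processes $F_r$. The moments of increments are bounded uniformly in $a'$. So, by Kolmogorov's theorem, $\sup_{I\times J}|u'-u|\to0$ in probability as $\|a'-a\|_\infty\to0$.

We use the previous notation with $n=1$ and $z=0$, so that $\bar a=\Id$ and $F_r=X_r(k_p)$. We write $\tau_r=\tau_r(p)$. By \eqref{almost}, for $a\in\mathcal A$ and $t_0<t$, the limits
\[
f_a(p\,|\,t_0)=\lim_{\ep\to0}\E[g_\ep(u(p))\mid\F_{t_0}]=\lim_{r\uparrow t}\E[g_{\tau_r}(F_r)\mid\F_{t_0}]
\]
exist in $L^1$ and coincide. Also $\E g_\ep(u(p))\to f_a(p):=\E f_a(p\,|\,0)$ uniformly in $p$. By Theorem \ref{t:dens}, $f_a$ is bounded above and away from $0$. Put $\bar f_a=\sup_pf_a(p)$.

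Given $a\in\mathcal A$, $\kappa\ne0$ and a small $s_1>0$, choose $s_2\in\,]0,s_1[$ such that
\[
e_1=\mathrm{sgn}(\kappa)\,c_0\omega_01_{[s_2,s_1]}\quad\text{satisfies}\quad\int e_1(s)\frac{ds}s=\kappa .
\]
This is possible because $\omega_0$ is not Dini. We call $a'=a+\int e_1(s)h(\cdot/s)\,ds/s$ the \emph{$\kappa$-perturbation} of $a$. It belongs to $\mathcal A$ for small $s_1$, and $\|a'-a\|_\infty\to0$ as $s_1\to0$. By \eqref{amod}, it has the modulus
\[
\omega'(\rho)=C_a\min(1,\rho)+C\min\big(\omega_0(s_1),\ \omega_0(\rho),\ \rho\,\omega_0(s_2)/s_2\big).
\]
Since $\omega_0(s_1)\log(1/s_1)\le1$,
\begin{equation}\label{Dunif}
\D(\omega')\le C_a(1+|\kappa|),\qquad\text{uniformly in }s_1 .
\end{equation}

\subsection{The effect of a perturbation}

\begin{prop}\label{p:hump}
Fix $a\in\mathcal A$, $\kappa\ne0$ and $c>0$. As $s_1\to0$,
\[
\E\big|f_{a'}(p\,|\,t_0)-e^\kappa f_a(p\,|\,t_0)\big|\to0,\qquad\text{uniformly for }t-t_0\ge c .
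\]
\end{prop}

In this subsection, $u$ and $F$ refer to $a'$. Constants may depend on $a$ and $\kappa$ but, by \eqref{Dunif}, not on $s_1$. Since $u(\xi)=F_r+X_r(k_\xi-k_p)$, Proposition \ref{p:upper} gives
\begin{equation}\label{near}
\E\big[(1+|u(\xi)|/\Delta(\xi,p))\,g_{2\tau_r}(F_r)\big]\le C\qquad(r<t).
\end{equation}
We parametrize $\xi=(r,x+\theta(t-r)^{1/\alpha})$ by $\tau=\tau_r$ and $\theta\in\R$. Then $k_p^2\,d\xi=\varpi(d\theta)\,d\tau$, where $\varpi$ is the probability measure proportional to $G(1,\theta)^2d\theta$. Extending the kernels to negative times, set
\[
\nu(\theta)=\frac1\tau\int_{-\infty}^r\int_\R(k_\xi-k_p)^2 .
\]
This is finite by Plancherel's identity, and depends only on $\theta$ by scaling.

The next lemma says that, at scale $\sqrt\tau$, the law of $F_r$ near $0$ is flat and the increment $u(\xi)-F_r$ is an independent Gaussian vector.

\begin{lemma}\label{l:local}
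Fix $\theta$. Let $\Psi(z,z')$ be a smooth function on $\R^2\times\R^2$ whose derivatives of orders $0,1,2$ are bounded by $Cg_2(z)$. Suppose that $\iint\Psi(z,z')g_{\nu(\theta)}(z')\,dz\,dz'=0$. Then, as $\tau\to0$,
\[
\E\Big[\frac1\tau\Psi\Big(\frac{F_r}{\sqrt\tau},\frac{u(\xi)-F_r}{\sqrt\tau}\Big)\,\Big|\,\F_{t_0}\Big]\to0\quad\text{in }L^1,
\]
uniformly in $s_1$ and for $t-t_0\ge c$.
\end{lemma}

\begin{proof}
Let $l$ be large and $r_0=t-l(t-r)$. For small $\tau$ we have $r_0\ge t_0$. For $r'\in[r_0,r]$, put $P_{r'}=\tau^{-1/2}(F_{r'},X_{r'}(k_\xi-k_p))$ and
\[
(A_{r'},B_{r'})=\tau^{-1/2}\int_{r'}^r\!\int_\R(k_p,\,k_\xi-k_p)\,dW,\qquad\Psi_{r'}(z,z')=\E\Psi(z+A_{r'},z'+B_{r'}).
\]
Then $\tau^{-1}|\nabla^2\Psi_{r'}(P_{r'})|\le Cg_{2\tau_{r'}}(F_{r'})$. By It\^o's formula and \eqref{near},
\[
\frac1\tau\E\big|\E[\Psi(P_r)\mid\F_{r_0}]-\Psi_{r_0}(P_{r_0})\big|\le\frac C\tau\int_{r_0}^r\!\int_\R(k_p^2+k_\xi^2)(\xi')\,\omega'(\Delta(\xi',p))\,d\xi' .
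\]
We have $\omega'(\rho)\le\D(\omega')/\K_0(\rho)$. By scaling and dominated convergence, the right-hand side tends to $0$ with $\tau$, uniformly, for fixed $l$.

It remains to show that $\tau^{-1}\E|\Psi_{r_0}(P_{r_0})|$ is uniformly small for large $l$. The vector $A=A_{r_0}$ has density $g_\varsigma$, where $\varsigma=l^{2H/\alpha}-1$. Write $B_{r_0}=\beta_lA/\sqrt\varsigma+B'$, with $B'$ independent of $A$. After scaling to $t-r=1$, the normalized functions $k_p1_{[r_0,r]}/\|k_p1_{[r_0,r]}\|_2$ tend weakly to $0$ as $l\to\infty$. So $\beta_l\to0$, and the covariance of $B'$ tends to $\nu(\theta)\Id$. Now
\[
\Psi_{r_0}(z,z')=\int g_\varsigma(\zeta-z)\,\E\Psi\big(\zeta,\,z'+\beta_l(\zeta-z)/\sqrt\varsigma+B'\big)\,d\zeta .
\]
Replace the expectation by $\bar\Psi(\zeta)=\int\Psi(\zeta,\zeta')g_{\nu(\theta)}(\zeta')d\zeta'$. The error is at most $C(|z'|+o(1))g_{3\varsigma}(z)$, where $o(1)$ refers to $l\to\infty$. Since $\int\bar\Psi=0$ and $|\bar\Psi|\le Cg_2$, we also have $|g_\varsigma*\bar\Psi|\le C\varsigma^{-1/2}g_{3\varsigma}$. Finally $3\varsigma\tau>\tau_{r_0}$, so Proposition \ref{p:upper} gives
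\[
\tau^{-1}\E|\Psi_{r_0}(P_{r_0})|\le C\tau^{-1/2}\|(k_\xi-k_p)1_{\le r_0}\|_2+o(1)=o(1).\qedhere
\]
\end{proof}

Define
\[
j(\lambda,\theta)=\int h(z/\lambda):\nabla^2g_{1+\nu(\theta)}(z)\,dz,\qquad j(\lambda)=\int j(\lambda,\theta)\,\varpi(d\theta).
\]
Both are bounded in absolute value by $C\min(\lambda^2,\lambda^{-2})$. For $z\in\R^2\setminus\{0\}$, the substitution $y=|z|^2/(2s)$ gives
\[
\int_0^\infty z^T\nabla^2g_s(z)z\,ds=\frac1\pi\int_0^\infty(2y-1)e^{-y}dy=\frac1\pi .
\]
Scaling $z$ by $\lambda$ and setting $s=(1+\nu(\theta))/\lambda^2$, we deduce that
\begin{equation}\label{jint}
\int_0^\infty j(\lambda,\theta)\frac{d\lambda}\lambda=\frac1{2\pi(1+\nu(\theta))}\int_{\R^2}\chi(|z|)\,dz>0 .
\end{equation}
We normalize $\chi$ so that $\int_0^\infty j(\lambda)\,d\lambda/\lambda=1$.

\begin{proof}[Proof of Proposition \ref{p:hump}]
Let $\Xi$ be $\F_{t_0}$-measurable with $|\Xi|\le1$. All estimates below are uniform in $\Xi$, $p$ and $t_0$. Fix $\tau^*$ so small that $\tau_r\le\tau^*$ implies $r\ge\max(t_0,t/2)$. For $\tau=\tau_r\le\tau^*$, let $y(\tau)=\E[\Xi g_\tau(F_r)]$. This function is bounded, and It\^o's formula gives
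\begin{equation}\label{ode}
-\tau y'(\tau)=\frac12\int\E\big[\Xi\,(a'(u(\xi))-\Id):\tau\nabla^2g_\tau(F_r)\big]\varpi(d\theta).
\end{equation}
We have $\tau|\nabla^2g_\tau|\le Cg_{2\tau}$, $\|a(z)-\Id\|\le C|z|$ and $\Delta(\xi,p)\le C\sqrt\tau(1+|\theta|^H)$. By \eqref{near}, the part $a-\Id$ of $a'-\Id$ contributes $O(\sqrt\tau)$ to \eqref{ode}. The part $a'-a$ contributes
\[
\frac12\int e_1(s)\,\Phi\Big(\tau,\frac s{\sqrt\tau}\Big)\frac{ds}s,\qquad\Phi(\tau,\lambda)=\int\E\Big[\Xi\,h\Big(\frac{u(\xi)}{\lambda\sqrt\tau}\Big):\tau\nabla^2g_\tau(F_r)\Big]\varpi(d\theta).
\]
The density of $u(\xi)$ is bounded, so $|\Phi|\le C\lambda^2$. By \eqref{near} and $\|h(z)\|\le C|z|$, we also have $|\Phi|\le C/\lambda$. Apply Lemma \ref{l:local} to
\[
\Psi(z,z')=h((z+z')/\lambda):\nabla^2g_1(z)-j(\lambda,\theta)g_1(z),
\]
and integrate in $\theta$. For each $\lambda$, we get $\Phi(\tau,\lambda)-j(\lambda)y(\tau)\to0$ as $\tau\to0$, uniformly in $s_1$.

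Thus \eqref{ode} reads $-\tau y'=\kappa_1y+\kappa_2$, where $\kappa_1(\tau)=\frac12\int e_1(s)j(s/\sqrt\tau)\,ds/s$. With the change of variable $\lambda=s/\sqrt\tau$,
\[
\int_0^{\tau^*}|\kappa_2|\frac{d\tau}\tau\le C\sqrt{\tau^*}+|\kappa|\sup_{s\le s_1}\int_{s/\sqrt{\tau^*}}^\infty\big|\Phi(s^2/\lambda^2,\lambda)-j(\lambda)y(s^2/\lambda^2)\big|\frac{d\lambda}\lambda .
\]
The last term tends to $0$ with $s_1$, by dominated convergence. The same change of variable gives $\int_0^{\tau^*}|\kappa_1|\,d\tau/\tau\le C$ and $\int_0^{\tau^*}\kappa_1\,d\tau/\tau\to\kappa$. Solving the linear equation, we obtain
\[
\limsup_{s_1\to0}|y(0+)-e^\kappa y(\tau^*)|\le C\sqrt{\tau^*}.
\]
Let $y_a$ be the function $y$ built from $a$ instead of $a'$. Then $|y_a(0+)-y_a(\tau^*)|\le C\sqrt{\tau^*}$ by \eqref{ode} for $a$, and $y(\tau^*)-y_a(\tau^*)\to0$ by \eqref{stab}. Since $y(0+)=\E[\Xi f_{a'}(p\,|\,t_0)]$ and $y_a(0+)=\E[\Xi f_a(p\,|\,t_0)]$, we conclude by letting $\tau^*\to0$.
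\end{proof}

We now pass from densities to local times, by the martingale decomposition used in stochastic sewing \cite{Le}. For a bounded Borel function $\psi$ on $I\times J$, let $L_a^\ep(\psi)=\int_{I\times J}\psi(p)g_\ep(u(p))\,dp$, where $u$ is the solution associated with $a$.

\begin{lemma}\label{l:lt}
For $a\in\mathcal A$, $L_a^\ep(\psi)$ has a limit $L_a(\psi)$ in $L^1$ as $\ep\to0$. Moreover, $L_{a'}(\psi)\to e^\kappa L_a(\psi)$ in $L^1$ as $s_1\to0$.
\end{lemma}

\begin{proof}
Divide $I$ into intervals of length $\delta$, and let $[t]$ be the left endpoint of the interval containing $t$. By orthogonality of martingale differences and \eqref{twopt},
\[
\E\Big|L_a^\ep(\psi)-\int\psi(p)\E[g_\ep(u(p))\mid\F_{[t]}]\,dp\Big|^2\le C\|\psi\|_\infty^2\iint_{|t-s|\le\delta}\Delta(p,q)^{-2}dp\,dq .
\]
Since $Q>2$, this tends to $0$ with $\delta$, uniformly in $\ep$. By \eqref{Dunif}, the same holds for $a'$, uniformly in $s_1$. For fixed $\delta$, the integral on the left converges in $L^1$ to $\int\psi(p)f_a(p\,|\,[t])\,dp$. This proves the first assertion. The second follows from Proposition \ref{p:hump} and dominated convergence.
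\end{proof}

The $L^1$ norms here are at most $C\|\psi\|_\infty$. Conditioning on $U$, we may therefore take $\psi=\varphi(U)$ with $\varphi\in C_c(\R^{d-2})$. We write $L_a[\varphi]$ for the resulting limit. By compactness, a.s.,
\begin{equation}\label{supp}
L_a[\varphi]\ne0\quad\Longrightarrow\quad\uu(I\times J)\cap(\{0\}\times\operatorname{supp}\varphi)\ne\emptyset .
\end{equation}

\subsection{Small balls and perforated sets}

Assume that $\beta=d-Q\ge0$, and put $d'=d-2>\beta$. For $a\in\mathcal A$, define
\[
\mathfrak h(a)=\limsup_{\delta\to0}\ \K_\beta(\delta)\sup_{z\in\{0\}\times\R^{d'}}\P\Big\{\inf_{I\times J}|\uu-z|\le\delta\Big\}.
\]

\begin{lemma}\label{l:small}
For $a\in\mathcal A$, $\kappa\le-1$ and all small $s_1$, we have $\mathfrak h(a')\le C_a\kappa^2e^\kappa$, where $C_a$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:hump}, $\bar f_{a'}\le2e^\kappa\bar f_a$ for small $s_1$. Fix such an $a'$.

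\textbf{Case 1}: $\beta>0$. Cover $I\times J$ by $C\delta^{-Q}$ balls $B(p,\delta)$, and apply Lemma \ref{l:ball} separately to the independent fields $u$ and $U$. Since $\P\{|u(p)|\le\rho\}\le C\rho^2\E g_{\rho^2}(u(p))$, we get
\[
\mathfrak h(a')\le C(l+1)^2\bar f_{a'}+Ce^{C\D(\omega')^2-l^2/C},
\]
with $C$ independent of $a'$. By \eqref{Dunif}, it suffices to take $l$ to be a large multiple of $|\kappa|$.

\textbf{Case 2}: $\beta=0$. We show that $\mathfrak h(a')\le C\bar f_{a'}$, with $C$ independent of $a'$. In this case $X$, $\sigma$ and $\F$ refer to the $d$-dimensional system. We may take $\delta=2^{-N}$. Choose a $\delta^2$-net of $I\times J$ with at most $C\delta^{-2Q}$ points. By Kolmogorov's theorem, outside an event of probability $O(\delta)$, the condition $\inf|\uu-z|\le\delta$ implies that $\Omega_q=\{|\uu(q)-z|\le2\delta\}$ occurs for some $q=(s,y)$ in the net.

For $3N/4\le n\le N$, let $\theta_n=2^{-n\alpha/H}$ and
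\[
R_n=[s+\theta_n,s+2\theta_n]\times[y-\theta_n^{1/\alpha},y+\theta_n^{1/\alpha}].
\]
These rectangles are disjoint and have area $2\cdot2^{-nQ}$. Write $\langle\cdot\rangle_n$ for the average over $p\in R_n$, and let $E(p)=\int_{>s}k_p(\sigma(\uu)-\Id)\,dW$. We claim that on $\Omega_q$, outside an event of probability $O(\delta^{2Q+1})$,
\begin{equation}\label{claim}
\sum_n2^n\big\langle|X_s(k_p-k_q)|\big\rangle_n\le C_1N,\qquad\big\langle\E[\,|E(p)|\mid\F_s]\big\rangle_n\le\theta_n\ \text{ for all }n,
\end{equation}
where $C_1$ depends only on $\alpha$.

For any $p_n\in R_n$ and any signs, Plancherel's identity gives
\begin{align*}
\Big\|\sum_n\pm2^n(k_{p_n}-k_q)1_{\le s}\Big\|_2^2&\le C\int_\R\Big(\sum_n2^n\min(1,2^{-n/H}|\lambda|)\Big)^2\frac{d\lambda}{|\lambda|^\alpha}\\
&\le C\int_\R\min(|\lambda|,|\lambda|^H,2^N)^2\frac{d\lambda}{|\lambda|^\alpha}\le CN .
\end{align*}
Sum the exponential moments over all choices of signs in each coordinate, and use Jensen's inequality. The exponential of the first sum in \eqref{claim} then has expectation at most $e^{CN}$. This proves the first part of the claim.

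For the second part, $\|\sigma(\uu)-\Id\|\le C_{a',j}\min(1,|u|^j)$ for every $j$, because $a'=\Id$ near $0$. Take $j$ large. By Burkholder's inequality and \eqref{G}, for every $k\ge2$ and $p\in R_n$,
\[
\|1_{\Omega_q}E(p)\|_{L^k(\P)}^2\le C_{a',k}\int_{>s}k_p^2\,\min\big(1,(2^{-n}+|v-x|^H)^{2j}\big)\,d\xi\le C_{a',k}\,\theta_n^3 .
\]
Markov's inequality with large $k$ completes the proof of the claim.

Now $\uu(p)=\uu(q)+X_s(k_p-k_q)+\int_{>s}k_p\,dW+E(p)$, and $g_{\delta^2}$ has Lipschitz constant $C\delta^{-d-1}$. So on $\Omega_q$, for $p\in R_n$,
\[
\E[g_{\delta^2}(\uu(p)-z)\mid\F_s]\ge c\,2^{nd}\exp\big(-C4^n|X_s(k_p-k_q)|^2\big)-C\delta^{-d-1}\E[\,|E(p)|\mid\F_s].
\]
Assume \eqref{claim}, integrate over $R_n$ and sum over $n$, recalling that $d=Q$. By Markov's inequality in the variables $(n,p)$, the first terms contribute at least $cN$. Each error term is at most $C2^{-nQ}\delta^{-Q-1}\theta_n\le C\delta^{1/(4H)}$.

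Let $L$ be the integral of $g_{\delta^2}(\uu-z)$ over $[\min I,T]\times(J+[-1,1])$. We have shown that, outside an event of probability $O(\delta)$, the condition $\inf|\uu-z|\le\delta$ implies $\max_s\E[L\mid\F_s]\ge cN$. Here $s$ ranges over the times in the net, and $c$ depends only on $\alpha$. By Doob's inequality, this has probability at most $\E L/(cN)$. Finally, $\limsup_{\delta\to0}\sup_z\E L\le C\bar f_{a'}$.
\end{proof}

We next replace a set by many small balls, with the critical scaling familiar from perforated domains \cite{CM}. Fix $\lambda>0$, and define $\ell$ by $\ell^{-d'}=\lambda\K_\beta(\delta)$. As $\delta\to0$, we have $\ell\to0$ and $\ell/\delta\to\infty$. Let $\zeta$ be a continuous probability density supported in the unit ball of $\R^{d'}$, and set
\[
\zeta_\delta(z)=\sum_{z'\in\ell\mathbb Z^{d'}}(\ell/\delta)^{d'}\zeta((z-z')/\delta).
\]
Then $\zeta_\delta(z)dz$ converges vaguely to Lebesgue measure and, for every ball $B$ of radius $\rho$,
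\begin{equation}\label{comb}
\int_B\zeta_\delta\le C\rho^{d'}\big(1+\ell^{d'}\max(\rho,\delta)^{-d'}\big).
\end{equation}

\begin{lemma}\label{l:comb}
Let $0\le\varphi\in C_c(\R^{d'})$. There is $C_\varphi$, independent of $\lambda$ and of $a\in\mathcal A$, such that the following hold as $\delta\to0$.
\begin{enumerate}
\item[(a)] The support of $\varphi\zeta_\delta$ is covered by $C_\varphi\lambda\K_\beta(\delta)$ balls of radius $\delta$, and $\int\varphi\zeta_\delta\to\int\varphi$.
\item[(b)] $\limsup I_\beta(\varphi\zeta_\delta\,dz)\le I_\beta(\varphi\,dz)+C_\varphi/\lambda$.
\item[(c)] If $\beta>0$, then $\limsup\E|L_a[\varphi\zeta_\delta]-L_a[\varphi]|^2\le C_\varphi\bar f_a/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), the contribution of $|z-z'|>\rho$ to the energy converges to the corresponding contribution for $\varphi$. Integrating \eqref{comb} against $-d\K_\beta$, we bound the rest by $C_\varphi(\rho^{d'}\K_\beta(\rho)+\ell^{d'}\K_\beta(\delta))$. Let $\delta\to0$ and then $\rho\to0$.

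For (c), let $R_\ep(p,q)=\E[g_\ep(u(p))g_\ep(u(q))]$, so that $R_\ep\le C_a\Delta^{-2}$. We first show that there is $\rho_a>0$ such that
\begin{equation}\label{diag}
R_\ep(p,q)\le C\bar f_a\,\Delta^{-2}\qquad\text{if }\Delta,\ep\le\rho_a,
\end{equation}
with $C$ independent of $a$. Let $r=t-\theta$ with $\theta$ small, and let $\Delta$ be small in terms of $\theta$. For the two points $p,q$, Lemma \ref{l:kernel}(b) shows that under $g_{\Sigma_r}$ the second block has conditional variance at least $c\Delta^2$ given the first. Thus $g_{\Sigma_r}(F_r)\le C\Delta^{-2}g_{\tau_r+\ep}(X_r(k_p))$. Applying \eqref{almost} with $n=2$ and then with $n=1$, we get
\[
\Delta^2R_\ep(p,q)\le C\,\E g_\ep(u(p))+C_a\int_0^{2\theta}m_{\omega_a},
\]
where $\omega_a$ is a Dini modulus of $a$. Taking $\theta$ small proves \eqref{diag}.

Let $\varphi_\delta=\varphi(\zeta_\delta-1)$ and $B_\delta(p,q)=\E[\varphi_\delta(U(p))\varphi_\delta(U(q))]$. For $p\ne q$, the density of $(U(p),U(q))$ is continuous, so $B_\delta(p,q)\to0$. By \eqref{twopt} and \eqref{comb}, $|B_\delta|\le C_\varphi(1+\ell^{d'}\max(\Delta,\delta)^{-d'})$. By independence and Fatou's lemma,
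\[
\E\,L_a[\varphi_\delta]^2\le\liminf_{\ep\to0}\iint R_\ep|B_\delta|\,dp\,dq .
\]
Fix $\rho\le\rho_a$. The region $\Delta>\rho$ contributes $o(1)$ as $\delta\to0$. By \eqref{diag} and $2<Q<d$, the region $\Delta\le\rho$ contributes at most $C_\varphi\bar f_a(\rho^{Q-2}+\ell^{d'}\delta^{-\beta})$. Since $\ell^{d'}\delta^{-\beta}=1/\lambda$, it remains to let $\rho\to0$.
\end{proof}

\subsection{End of the proof}

In each construction, $a_0=\Id$ and $a_{k+1}$ is a $\kappa_k$-perturbation of $a_k$. Let $u_k$ be the corresponding solutions. The parameter $s_1$ can be taken as small as we wish at each step. So $a_k$ converges uniformly to a matrix $a_\infty$ of the form \eqref{ae}. Moreover, once $a_k$ and the objects chosen with it are fixed, we can impose any positive bound on $\|a_\infty-a_k\|_\infty$.

We use this freedom in \eqref{stab}. It makes $(u_k)$ a Cauchy sequence in $L^2$, uniformly on $S$, whose limit $u$ solves the equation with coefficient $a_\infty^{1/2}$. It also makes $u_k$ converge to any other solution driven by the same noise. Hence the solution is strong and pathwise unique. We also arrange that $u_k\to u$ uniformly on $I\times J$, a.s.

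For (a) and (b), we construct at the same time non-negative $\varphi_k\in C_c(\R^{d'})$ with decreasing supports $A_k$, starting from a probability density $\varphi_0$. We set $A=\{0\}\times\bigcap_kA_k$.

\begin{proof}[Proof of Theorem \ref{t:counter}(a)]
Let $\epsilon_k=2^{-k-2}$. Given $a_k$ and $\varphi_k$, choose $\lambda$ so large that $C_{\varphi_k}/\lambda<\epsilon_k$. By Lemma \ref{l:small}, we can then choose $\kappa_k<0$ and $s_1$ so that $C_{\varphi_k}\lambda\,\mathfrak h(a_{k+1})<2^{-\beta}\epsilon_k$. Let $\varphi_{k+1}=\varphi_k\zeta_{\delta_k}$. For $\delta_k$ small enough, Lemma \ref{l:comb} gives
\begin{gather*}
\Big|\int\varphi_{k+1}-\int\varphi_k\Big|\le\epsilon_k,\qquad I_\beta(\varphi_{k+1}dz)\le I_\beta(\varphi_kdz)+\epsilon_k,\\
\P\big\{\mathrm{dist}\big((u_{k+1},U)(I\times J),\{0\}\times A_{k+1}\big)\le\delta_k\big\}\le\epsilon_k .
\end{gather*}
We make the later perturbations so small that $\P\{\sup_{I\times J}|u-u_{k+1}|>\delta_k\}\le\epsilon_k$. Then $\P\{\uu(I\times J)\cap A\ne\emptyset\}\le2\epsilon_k$ for every $k$, so this probability is $0$.

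A weak limit point of the measures $\varphi_kdz$ is carried by $\bigcap A_k$ and has mass at least $1/2$. By lower semicontinuity, it has finite energy. Hence $\Cp_\beta(A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}(b)]
Let $\epsilon_k=2^{-k-3}\E L_{\Id}[\varphi_0]>0$. Given $a_k$ and $\varphi_k$, choose $\lambda$ so small that $C_{\varphi_k}\lambda\le2^{-k}$. Next choose $\kappa=\kappa_k>0$ so large that $2C_{\varphi_k}\bar f_{a_k}e^{-\kappa}/\lambda<\epsilon_k^2$. By Proposition \ref{p:hump} and Lemma \ref{l:lt}, for small $s_1$,
\[
\bar f_{a_{k+1}}\le2e^\kappa\bar f_{a_k},\qquad\E\big|e^{-\kappa}L_{a_{k+1}}[\varphi_k]-L_{a_k}[\varphi_k]\big|\le\epsilon_k .
\]
Let $\varphi_{k+1}=e^{-\kappa}\varphi_k\zeta_{\delta_k}$. For $\delta_k\le2^{-k}$ small enough, Lemma \ref{l:comb}(c) gives
\[
\E\big|L_{a_{k+1}}[\varphi_{k+1}]-e^{-\kappa}L_{a_{k+1}}[\varphi_k]\big|^2\le\epsilon_k^2 .
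\]
So $L_{a_k}[\varphi_k]$ converges a.s. and in $L^1$, and the limit has expectation at least $\frac12\E L_{\Id}[\varphi_0]$.

With positive probability, therefore, $L_{a_k}[\varphi_k]>0$ for all large $k$. On this event, \eqref{supp} provides points $p_k\in I\times J$ with $u_k(p_k)=0$ and $U(p_k)\in A_k$. Any limit point $p$ satisfies $\uu(p)\in A$. On the other hand, $A_{k+1}$ is covered by $2^{-k}\delta_k^{-\beta}$ balls of radius $\delta_k$. Hence $\Hm_\beta(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}(c)]
Take $\kappa_k=1$ for all $k$. By Proposition \ref{p:hump}, we can ensure that $f_{a_{k+1}}\ge2f_{a_k}$. Choose $\ep_k\to0$ such that $|\E g_{\ep_k}(u_k(p))-f_{a_k}(p)|\le2^{-k}$ on $I\times J$. Make the later perturbations so small that $|\E g_{\ep_k}(u(p))-\E g_{\ep_k}(u_k(p))|\le2^{-k}$. Then $\E g_{\ep_k}(u(p))\to\infty$, so the law of $u(p)$ is not bounded above by a multiple of Lebesgue measure near $0$.

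With $\kappa_k=-1$, the same argument gives $\E g_{\ep_k}(u(p))\to0$, which excludes a lower bound. Both conclusions pass to $\uu(p)$, because $U(p)$ is an independent non-degenerate Gaussian vector.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{l:kernel}}

Let $\mathcal L=\partial_t-D^\alpha$. Let $f$ be a smooth function on $]r,\infty[\,\times\R$ such that $f(t,\cdot)\to0$ in $L^2$ as $t\downarrow r$. Suppose that $f$, $\partial_x^2f$ and $\partial_tf$ are bounded in $L^2(\R)$ on bounded time intervals. Duhamel's formula gives $f(p)=\int_{>r}k_p\,\mathcal Lf$ for $t>r$. Hence
\begin{equation}\label{duh}
\Big|\sum_{i:\,t_i>r}c_if(p_i)\Big|^2\le\|\mathcal Lf\|_2^2\int_{>r}\psi^2 .
\end{equation}

(a) Let $\zeta$ be a smooth function on $\R^2$ that vanishes near the origin and equals $1$ outside the unit $\Delta$-ball. By \eqref{G}, $f_1=\zeta G$ has the above properties with $r=0$. Also $\mathcal Lf_1=0$ for $t>1$, so $\|\mathcal Lf_1\|_2<\infty$. With $\ell=\rho(\xi)^{1/H}$, let
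\[
f(t,x)=\ell^{-1}f_1\big((t-r)/\ell^\alpha,(x-v)/\ell\big).
\]
By scaling, $f(p_i)=k_{p_i}(\xi)$ whenever $t_i>r$, and $\|\mathcal Lf\|_2^2=C\ell^{-1-\alpha}=C\rho(\xi)^{-Q}$. Now apply \eqref{duh}. The bound on $\|\psi\|_1$ follows from \eqref{m} with $\omega=0$.

(b) Let $f$ be a rescaled bump function with $f(p_1)=1$, supported in the open $\Delta$-ball of center $p_1$ and radius $\delta$. By scaling, $\|\mathcal Lf\|_2^2=C\delta^{-2}$. Apply \eqref{duh}.

(c) The upper bound follows from \eqref{k}. Part (b), with $r=0$ and $\delta=c\Delta(p,q)$, gives the lower bound $c\,c_2^2\Delta^2$. Applying \eqref{duh} to a function $f\in C_c^\infty(]0,\infty[\,\times\R)$ equal to $1$ on $I\times J$ gives the lower bound $c\,c_1^2$. \qed

\end{document}
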